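\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sec}{\mathscr{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gs}{\Gamma^\ast}

\begin{document}

\title[Resurgence and optimal error bounds]{Resurgence of the incomplete gamma function\\ for complex ratios, with optimal error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes found a resurgence formula for the remainder of the large-$a$ expansion of $\Gamma(-a,\lambda a)$, valid for $\lambda>0$ in a sector that closes up as $\lambda\to0$. We give a formula for every complex $\lambda\neq0,-1$ and every phase of $a$ off the Stokes lines, and find the exact sector of validity of the expansion. We deduce an explicit error bound that holds for all $\lambda$, up to and including the Stokes lines. We then determine the best constant in the error bound to within an absolute factor, uniformly in $\lambda$ and the number of terms, and find its exact asymptotics for fixed $\lambda$.
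\end{abstract}
\maketitle

\section{Introduction and main results}

For large $a$ and a fixed ratio $\lambda=z/a$, the incomplete gamma function has the expansion
\begin{equation}\label{series}
\Gamma(-a,z)\sim z^{-a}e^{-z}\sum_{n=0}^\infty\frac{a^nb_n(-\lambda)}{(z+a)^{2n+1}},
\end{equation}
where $b_0=1$ and $b_n(\lambda)=\lambda(1-\lambda)b_{n-1}'(\lambda)+(2n-1)\lambda b_{n-1}(\lambda)$; see \cite[\S8.11(iii)]{NIST}. After a change of signs, the same series is Tricomi's expansion of $\Gamma(a,\mu a)$ for $\mu>1$ \cite{Tricomi}, and Mahler's expansion of $-\gamma(a,\mu a)$ for $0<\mu<1$ \cite{Mahler}. The history is surveyed in \cite{NOD}. For $a>0$, error bounds were given by Gautschi \cite{Gautschi} and, with $\lambda$ complex, by Dunster \cite{Dunster}.

The closest work to ours is that of Nemes. With the method of Howls \cite{Howls}, he expressed the remainder of \eqref{series} through the scaled gamma function
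\[
\Gs(s)=\frac{\Gamma(s)}{\sqrt{2\pi}\,s^{s-1/2}e^{-s}},
\]
first in Tricomi's case \cite[Theorem 1.1]{N1}, and then for $\lambda>0$ and $|\arg a|<\pi-\omega$, where $\omega=\arg(\lambda+\log\lambda+1+\pi i)$ \cite[Theorem 1.1]{N2}. Both formulas require $\lambda$ to be real. As $\lambda\to0+$, the sector of the second one shrinks to a ray and the error bounds drawn from it degenerate. Our aim is to remove these restrictions and to find the true size of the error for all values of the parameters.

Throughout, $N\geq1$ is an integer, $p=N+\frac12$, the variable $a$ lies on the Riemann surface of the logarithm, and $\log z=\log\lambda+\log a$. The remainder is defined by
\[
\Gamma(-a,z)=z^{-a}e^{-z}\left(\sum_{n=0}^{N-1}\frac{a^nb_n(-\lambda)}{(z+a)^{2n+1}}+R_N(a,\lambda)\right).
\]
Since $R_N(a,\lambda e^{2\pi i})=R_N(ae^{2\pi i},\lambda)$, nothing is lost by taking $\lambda$ in
\[
\D=\{\lambda:\ |\arg\lambda|\le\pi,\ \lambda\neq0,-1\},
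\]
the two sides of the negative axis being distinct. Put
\[
\chi_\pm=\lambda+\log\lambda+1\pm\pi i,\qquad\omega_\pm=\arg\chi_\pm .
\]
The arguments are principal for $|\arg\lambda|<\pi$, and extend continuously to $\D$ (Subsection \ref{geometry}). We write $\chi=\chi_-$ if $\arg\lambda\geq0$ and $\chi=\chi_+$ otherwise, so that $|\chi|=\min|\chi_\pm|$. For $a\xi\notin(-\infty,0]$ let
\[
I(a,\xi)=\frac1{\sqrt{2\pi}}\int_{s\xi>0}\frac{s^{p-1}e^{-s\xi}}{1+s/a}\,\Gs(s)\,ds,\qquad
J(a,\xi)=\frac1{\sqrt{2\pi}}\int_{v\xi<0}\frac{v^{p-1}e^{v\xi}}{1-v/a}\,\frac{dv}{\Gs(v)},
\]
the paths being rays from $0$ to $\infty$. In $I$ we take $\arg s=-\arg\xi$; if $|\arg\xi|=\pi$, the ray is turned slightly into $|\arg s|<\pi$. In $J$ we assume $\Re\xi\le0$ and take $|\arg v|\le\frac\pi2$.

\begin{theorem}\label{thm1}
Let $\lambda\in\D$, and let $m_\pm$ be integers with $|\arg a+\omega_\pm-2\pi m_\pm|<\pi$. Then, with $q=e^{-2\pi ia}$,
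\begin{equation}\label{main}
R_N(a,\lambda)=\frac{(-1)^N}{ia^{N+1}}\bigl(I(a,\chi_-)-I(a,\chi_+)\bigr)+z^ae^z\Gamma(-a)\left(1-\frac{q^{m_+}-q^{m_-+1}}{1-q}\right).
\end{equation}
At integer values of $a$ the last term is understood as a limit. It vanishes when $m_+=m_-=0$.
\end{theorem}

The case $\lambda>0$, $m_\pm=0$ is the formula of \cite[Theorem 1.1]{N2}. The paths in \eqref{main} may come close to the poles of $\Gs$, and our second theorem moves them away. Note that $\Re\chi=\log|\lambda e^{\lambda+1}|$ vanishes when $-\lambda$ lies on Szeg\H{o}'s curve or its unbounded continuation. We split $\D$ into three parts, and attach to each a set $X=X(\lambda)$ of \emph{singulants}:
\begin{align*}
\D_1&=\{\Re\chi\le0,\ |\lambda|>1\},& X&=\{\chi\},\\
\D_\infty&=\{\Re\chi<0,\ |\lambda|<1\},& X&=\{\chi_--2\pi ik,\ \chi_++2\pi ik:\ k\geq0\},\\
\D_2&=\D\setminus(\D_1\cup\D_\infty),& X&=\{\chi_-,\chi_+\}.
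\end{align*}
Elements of $X$ other than $\chi_\pm$ have their principal arguments. The \emph{Stokes sector} is
\[
\Sec=\Sec(\lambda)=\{a:\ |\arg a+\arg\xi|\le\pi\text{ for all }\xi\in X\}.
\]
Outside $\D_1$ it is $-\pi-\omega_-\le\arg a\le\pi-\omega_+$, and for $\lambda>0$ it is $|\arg a|\le\pi-\omega$. Finally, $\widetilde R_N=R_N-z^ae^z\Gamma(-a)$ is the remainder when $\Gamma(-a,z)$ is replaced by $-\gamma(-a,z)$. It is single-valued in $a$.

\begin{theorem}\label{thm2}
For $a$ in the interior of $\Sec$,
\[
R_N=-\frac{J(a,\chi)}{a^{N+1}}\quad(\lambda\in\D_1),\qquad
R_N=\frac1{a^{N+1}}\sum_{\xi\in X}J(a,\xi)\quad(\lambda\in\D_\infty).
\]
If $\lambda\in\D_\infty$ and $\Re a\le0$, the last expression equals $\widetilde R_N$.
\end{theorem}

For $\lambda<-1$ this recovers \cite[Theorem 1.1]{N1}, and for small positive $\lambda$ it recovers \cite[Theorem 1.2]{N2}. For $-1<\lambda<0$, the last statement is a resurgence formula for Mahler's expansion, a case treated in neither paper.

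\begin{theorem}\label{thm3}
Fix $\lambda\in\D$ and $N$, and write $\Sec=\{\alpha\le\arg a\le\beta\}$. For every $\epsilon>0$,
\[
R_N=\mathcal O(|a|^{-N-1})\quad\text{in}\quad\alpha-\tfrac\pi2+\epsilon\le\arg a\le\beta+\tfrac\pi2-\epsilon.
\]
On each of the rays $\arg a=\alpha-\frac\pi2$ and $\arg a=\beta+\frac\pi2$ we have $\limsup_{a\to\infty}|a|^{1/2}|R_N|>0$, so \eqref{series} fails there.
\end{theorem}

For the error bounds, put $\ell(\vartheta)=1$ if $|\vartheta|\le\frac\pi2$, and $\ell(\vartheta)=\min\{|\csc\vartheta|,3\sqrt{N+1}\}$ if $\frac\pi2<|\vartheta|\le\pi$.

\begin{theorem}\label{thm4}
Let $\lambda\in\D$ and $a\in\Sec$, and let $\vartheta_\xi\in[-\pi,\pi]$ be an argument of $a\xi$. Then
\begin{equation}\label{explicit}
|R_N|\le\frac{\Gamma(p)}{\sqrt{2\pi}\,|a|^{N+1}}\sum_{\xi\in X}\frac{\mu(\xi)\,\ell(\vartheta_\xi)}{|\xi|^p}
\le\left(4+\frac{2|\chi|}{\sqrt N}\right)\frac{N!}{|\chi|^{p}\,|a|^{N+1}},
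\end{equation}
where $\mu(\xi)=1+|\xi|/(\pi(2N-1))$ for $\lambda\in\D_2$, and $\mu(\xi)=1$ otherwise. The same bounds hold for $\widetilde R_N$ if $\lambda\in\D_\infty$ and $\Re a\le0$.
\end{theorem}

The natural question is then how small the constant in such a bound can be. The best constant is
\[
E_N(\lambda)=\sup_{a\in\Sec(\lambda)}|a^{N+1}R_N(a,\lambda)|.
\]
Let $\Delta(s)$ be the distance from $s$ to $\{0,1,2,\dots\}$. Let $\nu=-1$ for $\lambda\in\D_\infty$ and $\nu=1$ otherwise, and put
\[
G=\left(1+\sqrt{\frac{|\chi|}N}\right)\min\left\{1,\ \frac{\sqrt N}{|\chi|}+\Delta\left(\frac{\nu N}\chi\right)\right\}.
\]

\begin{theorem}\label{thm5}
There are absolute constants $c,C>0$ such that, for all $N\geq1$ and all $\lambda\in\D$,
\begin{equation}\label{twosided}
c\,\frac{N!}{|\chi|^{N+1/2}}\,G^{\nu}\le E_N(\lambda)\le C\,\frac{N!}{|\chi|^{N+1/2}}\,G^{\nu}.
\end{equation}
Moreover, for each fixed $\lambda\in\D$,
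\begin{equation}\label{limit}
E_N(\lambda)\sim\frac{N!}{2\,|\chi|^{N+1/2}}\qquad(N\to\infty).
\end{equation}
\end{theorem}

If $|\chi|\le\sqrt N$, then $G$ is of order $1$; this includes the approach to the transition point $\lambda=-1$. For fixed $N$, the constant $E_N$ has order $|\log\lambda|^{-N}$ as $\lambda\to0+$, and order $\lambda^{-N-1}$ as $\lambda\to+\infty$. In between there are resonances. For small $\lambda>0$, the factor $G^\nu$ has order $1$ when $|\chi|=2N$, but order $\sqrt N$ when $|\chi|=N$. Thus the term $|\chi|/\sqrt N$ in \eqref{explicit} cannot be dropped.

Optimal estimates for divergent series arising from differential equations were studied by Costin and Kruskal \cite{CK}. We know of no earlier two-sided estimate for \eqref{series} that is uniform in $N$ and $\lambda$. We do not evaluate $c$ and $C$, and the lower bound concerns the whole sector rather than each ray in it. In parts of the real ranges for which they were designed, the bounds of \cite{N1,N2} have somewhat smaller constants than \eqref{explicit}.

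Section \ref{s2} contains the proofs of Theorems \ref{thm1}--\ref{thm3}, and Section \ref{s3} that of Theorem \ref{thm4}. We prove \eqref{twosided} in Section \ref{s4}. In Section \ref{s5} we give an exponentially improved expansion that is uniform in $\lambda$, and deduce \eqref{limit}. The estimates for $\Gs$ that we need are proved in Appendix \ref{app}.

\section{Proofs of the resurgence formulas}\label{s2}

Complex conjugation of $a$ and $\lambda$ conjugates $R_N$ and interchanges the roles of $\chi_+$ and $\chi_-$. Except in Subsection \ref{cont}, we may and do assume from now on that $0\le\arg\lambda\le\pi$. Then $\chi=\chi_-$. We write
\[
f(a)=(-1)^Ni\,a^{N+1}R_N(a,\lambda).
\]
In terms of $\Gs$, the reflection formula reads
\begin{equation}\label{refl}
\Gs(s)\,\Gs(se^{\mp\pi i})=\frac1{1-e^{\pm2\pi is}} .
\end{equation}

\subsection{The singulants}\label{geometry}
Let $\lambda=re^{i\varphi}$, so that $\Im\chi_\pm=\varphi+r\sin\varphi\pm\pi$. Then $\Im\chi_-\geq-\pi$, $\Im\chi_+\geq\pi$ and $|\chi_-|\le|\chi_+|$, with equality only for $\varphi=0$.

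If $r=1$, then $\Re\chi=1+\cos\varphi>0$. If $r<1$, then $\varphi+r\sin\varphi$ increases with $\varphi$, so $\Im\chi_-\le0$. If $r>1$ and $\Re\chi\le0$, then $r\cos\varphi<-1$. Hence $t+r\sin t$ decreases on $[\varphi,\pi]$, and $\Im\chi_-\geq0$. In the last two cases, $\Im\chi_-=0$ only for $\varphi=\pi$, where $\chi_-=1-r+\log r<0$. Therefore $\chi_\pm\notin(-\infty,0]$ for $\varphi<\pi$, the arguments extend continuously to $\varphi=\pi$, and
\begin{equation}\label{angles}
\begin{aligned}
&\tfrac\pi2\le\omega_+\le\omega_-\le\pi&&\text{in }\D_1,\\
&-\tfrac\pi2\le\omega_-<\omega_+\le\tfrac\pi2,\quad\omega_+>0&&\text{in }\D_2,\\
&-\pi\le\omega_-<-\tfrac\pi2,\quad\tfrac\pi2<\omega_+<\pi&&\text{in }\D_\infty.
\end{aligned}
\end{equation}

\subsection{Rotation of the path}
For an amplitude $\Phi$ and $|\theta|<\frac\pi2$, put
\[
I_\theta(\xi,\Phi)=\frac1{\sqrt{2\pi}}\int_0^{\infty e^{i(\theta-\arg\xi)}}\frac{s^{p-1}e^{-s\xi}}{1+s/a}\,\Phi(s)\,ds,\qquad\vartheta=\arg a+\arg\xi .
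\]
If $\vartheta-\theta$ is at distance at least $\kappa\in(0,\frac\pi2]$ from the odd multiples of $\pi$, then
\begin{equation}\label{denom}
|1+s/a|\geq\sin\kappa
\end{equation}
on the path. As long as $\Phi$ is analytic and the integrand decays exponentially in the region swept by the path, the integrals $I_\theta$, each taken in $|\vartheta-\theta|<\pi$, are analytic continuations of one another. By the residue theorem, the continuation to $\pi<\pm(\vartheta-\theta)<3\pi$ is
\begin{equation}\label{jump}
I_\theta(\xi,\Phi)\pm i\sqrt{2\pi}\,w^pe^{-w\xi}\Phi(w),\qquad w=ae^{\mp\pi i}.
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}\label{cont}
We begin with a short proof of the known case $\lambda\geq1$, $a>0$. For real $x$, let $u(x)$ be the real root of $u+e^u=x$. Put $g=u'=1/(1+e^u)$ and $x_0=\lambda+\log\lambda$. By \cite[Eq.~8.6.7]{NIST},
\[
z^ae^z\Gamma(-a,z)=\int_0^\infty e^{-a(\lambda e^t+t-\lambda)}dt=\int_0^\infty e^{-a\tau}g(x_0+\tau)\,d\tau .
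\]
Since $d/dx_0=\lambda(1+\lambda)^{-1}d/d\lambda$, the recurrence for $b_n$ gives $g^{(n)}(x_0)=b_n(-\lambda)/(1+\lambda)^{2n+1}$. Integration by parts yields
\begin{equation}\label{laplace}
R_N=a^{-N}\int_0^\infty e^{-a\tau}g^{(N)}(x_0+\tau)\,d\tau .
\end{equation}
In the strip $|\Im u|\le\pi$, the number $\Im(u+e^u)$ has the sign of $\Im u$, so $u(x)$ is the only zero of $u+e^u-x$ there. Thus $g^{(N)}(x)$ is $N!/(2\pi i)$ times the integral of $(u+e^u-x)^{-N-1}$ round the boundary of the strip. With $u=v\mp\pi i$ and $h=e^v-v-1\geq0$, this says
\[
g^{(N)}(x_0+\tau)=\frac{(-1)^NN!}{2\pi i}\int_{-\infty}^\infty\left(\frac1{(\chi_-+\tau+h)^{N+1}}-\frac1{(\chi_++\tau+h)^{N+1}}\right)dv .
\]
Now use $N!\,y^{-N-1}=\int_0^\infty s^Ne^{-sy}ds$ and $\int_{-\infty}^\infty e^{-sh}dv=\sqrt{2\pi/s}\,\Gs(s)$. (This way of computing the Laplace transform of $\Gs$ appears in Sauzin \cite{Sauzin}, following Kontsevich.) Substituting into \eqref{laplace}, we get
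\[
f(a)=\frac1{\sqrt{2\pi}}\int_0^\infty\frac{s^{p-1}(e^{-s\chi_-}-e^{-s\chi_+})}{1+s/a}\,\Gs(s)\,ds .
\]
The interchanges are justified by absolute convergence. Rotating the two paths gives
\begin{equation}\label{two}
f(a)=I(a,\chi_-)-I(a,\chi_+).
\end{equation}

The substitution $s=t/\xi$ shows that $I(a,\xi)$ is analytic in both variables for $|\arg\xi|<\pi$ and $a\xi\notin(-\infty,0]$. Hence both sides of \eqref{two} are analytic in $(\log\lambda,\log a)$ on the set where $|\arg\lambda|<\pi$ and $|\arg a+\omega_\pm|<\pi$. This set is connected, because for each $\lambda$ the admissible values of $\arg a$ form an interval containing $0$. So \eqref{two} holds throughout it.

Next fix $\lambda$ and continue each integral in $a$. When $\arg a+\omega_\pm$ increases through $(2j-1)\pi$, the continuation of $I(a,\chi_\pm)$ gains the term
\[
i\sqrt{2\pi}\,w^pe^{-w\chi_\pm}\Gs(w)=i(-a)^{N+1}z^ae^z\Gamma(-a)\,e^{\pm\pi ia-(2j-1)\pi ia},\qquad w=ae^{-(2j-1)\pi i},
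\]
as in \eqref{jump}. It loses this term on crossing in the opposite direction. The contribution to $R_N$ is $z^ae^z\Gamma(-a)$ times $q^{j-1}$ for $\chi_+$, and times $-q^j$ for $\chi_-$. For integers $m_\pm$ of either sign, the total multiplier is
\[
\frac{1-q^{m_+}}{1-q}-q\,\frac{1-q^{m_-}}{1-q}=1-\frac{q^{m_+}-q^{m_-+1}}{1-q}.
\]
This proves \eqref{main} for $|\arg\lambda|<\pi$. The case $|\arg\lambda|=\pi$ follows by continuity. \qed

\subsection{Proof of Theorem \ref{thm2}}
Put
\[
A(s)=(1-e^{-2\pi is})\Gs(s)=1/\Gs(se^{\pi i}).
\]
Suppose that $|\omega_+-\omega_-|<\frac\pi2$, as is the case in $\D_1$. For $m_\pm=0$ the two paths in \eqref{two} can be rotated onto a common ray without meeting the pole. Since $\chi_+=\chi+2\pi i$, we obtain
\begin{equation}\label{one}
f(a)=I_0(\chi,A),
\end{equation}
and this extends to $|\arg a+\omega_-|<\pi$ by continuation. In $\D_1$, the substitution $s=ve^{-\pi i}$ gives $f(a)=e^{-\pi ip}J(a,\chi)$. This is the first formula.

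For $\lambda\in\D_\infty$ we reverse the summation carried out in \cite[\S2]{N2}. On the path of $I(a,\chi_-)$ we have $\Im s>0$, so \eqref{refl} gives $\Gs(s)=\sum_{k\geq0}e^{2\pi iks}/\Gs(se^{-\pi i})$. Termwise integration is allowed, since $\sum_k|e^{2\pi iks}|=\mathcal O(1+1/|s|)$ on the path.

Rotate the path of the $k$th term to $\arg s=-\arg(\chi_--2\pi ik)$. The rotation stays in $\frac\pi2<\arg s\le-\omega_-$. This sector does not contain $-a$ if $a$ is interior to $\Sec$, or if $\Re a\le0$. Putting $s=ve^{\pi i}$, and treating $\chi_+$ symmetrically, we find
\[
I(a,\chi_\mp)=e^{\pm\pi ip}\sum_{k\geq0}J(a,\chi_\mp\mp2\pi ik).
\]
Insert this in \eqref{main}. In the interior of $\Sec$ we have $m_\pm=0$. For $\frac\pi2\le\arg a\le\frac{3\pi}2$, \eqref{angles} gives $m_+=1$ and $m_-=0$, and the last term of \eqref{main} is $z^ae^z\Gamma(-a)$. \qed

\subsection{Proof of Theorem \ref{thm3}}
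Let $\lambda\in\D_1$. By Lemma \ref{size}, $A$ is bounded in $-2\pi\le\arg s\le0$, and does not tend to $0$ at infinity along any ray of this sector. In \eqref{one} we may therefore rotate by any $|\theta|<\frac\pi2$, and \eqref{denom} shows that $f$ is bounded for $|\vartheta|\le\frac{3\pi}2-\epsilon$. For $\vartheta=\pm\frac{3\pi}2$, \eqref{jump} with $\theta=0$ gives $|f(a)|=\sqrt{2\pi}\,|a|^p|A(w)|+\mathcal O(1)$. Both claims follow.

Let $\lambda\notin\D_1$ and $-\frac{3\pi}2-\omega_-\le\arg a\le\frac{3\pi}2-\omega_+$. By \eqref{angles}, $|\arg a|<2\pi$. The continuation of $I(a,\chi_\pm)$ is bounded near the direction $\arg a$ if there is a path direction $\arg s$ with
\[
|\arg s|<\pi,\qquad|\arg s+\omega_\pm|<\tfrac\pi2,\qquad|\arg s-\arg a|<\pi .
\]
These three intervals meet pairwise, and hence have a common point, when $|\arg a+\omega_\pm|<\frac{3\pi}2$. Since $\omega_-<\omega_+$, this fails only for $\chi_-$ on the lower boundary ray and for $\chi_+$ on the upper one. Compactness gives the first claim.

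On a boundary ray, \eqref{jump} gives $|f(a)|=\sqrt{2\pi}\,|a|^p|\Gs(w)|+\mathcal O(1)$, where $\arg w$ is $-\frac\pi2-\omega_-$ or $\frac\pi2-\omega_+$. Both values lie in $(-\pi,\pi)$, so $\Gs(w)\to1$. \qed

\section{Error bounds}\label{s3}

We prove Theorem \ref{thm4}. By continuity, we may omit the boundary of $\Sec$. We use \eqref{two} in $\D_2$ and Theorem \ref{thm2} elsewhere. Then each $\xi\in X$ contributes one integral, whose path lies in the closed right half-plane. It suffices to bound its modulus by $\Gamma(p)\mu(\xi)\ell(\vartheta_\xi)/(\sqrt{2\pi}|\xi|^p)$.

On the original path, the denominator is at least $1$ in modulus if $|\vartheta_\xi|\le\frac\pi2$, and at least $|\sin\vartheta_\xi|$ otherwise. Lemma \ref{gam} with $\phi=0$, together with $\Gamma(p-1)=\Gamma(p)/(p-1)$, gives the bound with the factor $1$ or $|\csc\vartheta_\xi|$.

Near the Stokes lines we rotate the path, a device that goes back to Meijer \cite{Meijer}. Take $\phi=\arctan p^{-1/2}<0.7$, and turn the path through $\phi$ away from the pole. The denominator is then at least $\sin\phi$. The exponential has modulus $e^{-t|\xi|\cos\phi}$, where $t$ is the distance from the origin. Lemma \ref{gam} now gives the bound with the factor
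\begin{equation}\label{meijer}
\frac{e^{2\phi/\pi}}{\sin\phi\cos^p\phi}\le e^{2\phi/\pi}\sqrt{e(p+1)}\le3\sqrt{N+1}.
\end{equation}
This proves the first inequality in \eqref{explicit}.

For the second, we claim that
\begin{equation}\label{sum}
\sum_{\xi\in X}\frac{\mu(\xi)}{|\xi|^p}\le\left(2+\frac{|\chi|}{\sqrt N}\right)\frac1{|\chi|^p}.
\end{equation}
This is immediate in $\D_1$ and $\D_2$. In $\D_\infty$ we have $|\chi_\pm\pm2\pi ik|^2\geq|\chi|^2+4\pi^2k^2$, so
\[
\sum_{\xi\in X}\left|\frac\chi\xi\right|^p\le2+\frac{|\chi|}\pi\int_0^\infty\frac{dt}{(1+t^2)^{p/2}} .
\]
The integral is at most $\pi/\sqrt N$. Indeed, it is less than $3$ for $N=1$, and $(1+t^2)^{p/2}\geq1+Nt^2/2$ for $N\geq2$. This proves \eqref{sum}. Finally, $\Gamma(p)\le N!/\sqrt N$ by log-convexity, so $3\sqrt{N+1}\,\Gamma(p)/\sqrt{2\pi}\le2N!$. \qed

\section{The best constant}\label{s4}

In this section we prove \eqref{twosided}. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ involve absolute constants only. Put
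\[
\delta=N^{-1/2},\qquad s_0=\frac N\chi,\qquad\eta=\delta|s_0|=\frac{\sqrt N}{|\chi|},\qquad\E=\frac{N!}{|\chi|^p}\,G^\nu .
\]
Then $G=(1+|s_0|^{-1/2})\min\{1,\eta+\Delta(\nu s_0)\}$, and Stirling's formula gives $\E\asymp|s_0|^pe^{-N}G^\nu$. We shall compare $G$ with
\[
H(s)=(1+|s|^{-1/2})\min\{1,\Delta(s)\}.
\]
By Lemma \ref{size},
\begin{equation}\label{H}
|\Gs(s)|\asymp\frac1{H(-s)}\quad(|\arg s|\le\pi),\qquad|A(s)|\asymp H(s)\quad(-2\pi\le\arg s\le0).
\end{equation}
Also $|A(s)|=e^{2\pi\Im s}|A(\bar s)|$ for $0\le\arg s\le\frac\pi2$.

\subsection{Integrals along rays}
For $y>0$ let $Q(y)=1+\sqrt N|y-1|$ and $P(y)=(y^{-1}+e^{y/2})Q(y)$.

\begin{lemma}\label{ray}
Let $|\theta|\le\delta/2$, and let $\vartheta-\theta$ be at distance at least $\delta/8$ from the odd multiples of $\pi$. If $|\Phi(s)|\le MP(y)$ for all $s=(N/\xi)ye^{i\theta}$, $y>0$, then $|I_\theta(\xi,\Phi)|\lesssim MN!\,|\xi|^{-p}$.
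\end{lemma}

\begin{proof}
By \eqref{denom} and $N\cos\theta\geq N-\frac18$,
\[
|I_\theta(\xi,\Phi)|\lesssim M\sqrt N\left|\frac N\xi\right|^p\int_0^\infty y^{N-1/2}e^{-(N-1/8)y}P(y)\,dy .
\]
The integral is finite for each $N\geq1$, and it is $\mathcal O(N^{-1/2}e^{-N})$ by Laplace's method. Stirling's formula completes the proof.
\end{proof}

Let $s=s_0ye^{i\theta}$ with $|\theta|\le\delta/2$. Then $|s-s_0|\le\eta Q(y)$. Since $\Delta$ is $1$-Lipschitz,
\begin{equation}\label{Hup}
H(\nu s)\lesssim G\,(1+y^{-1/2})\,Q(y).
\end{equation}
If in addition $\Delta(\nu s)\gtrsim\delta|s|=\eta y$, then
\[
\eta+\Delta(\nu s_0)\le\Delta(\nu s)+2\eta Q(y)\lesssim\Delta(\nu s)\bigl(1+Q(y)/y\bigr).
\]
In that case
\begin{equation}\label{Hlow}
1/H(\nu s)\lesssim G^{-1}\max\{1,y^{1/2}\}\bigl(1+Q(y)/y\bigr)\lesssim G^{-1}P(y).
\end{equation}
We now choose a representation of $f$ in each of three cases. We show that every integral in it is $\lesssim\E$ for the stated values of $\theta$, provided that $\vartheta-\theta$ is as in Lemma \ref{ray}.

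\smallskip
\noindent\emph{Case (i): $\lambda\in\D_1$, or $\lambda\in\D_2$ and $\eta\le\frac1{20}$.} We use \eqref{one}, with any $|\theta|\le\delta/2$. It is available in $\D_2$ because $|\chi|\geq20$ there, so that $\omega_+-\omega_-<\frac\pi2$. We have
\begin{equation}\label{small}
-\omega_-\le\delta/4.
\end{equation}
This is trivial in $\D_1$. In $\D_2$ it follows from $\Im\chi\geq-\pi$, which gives $-\omega_-\le\pi^2/(2|\chi|)=\pi^2\eta\delta/2$.

The path can enter $0<\arg s<\pi$ only in $\D_2$, and then $2\pi\Im s\le\frac{3\pi}2\eta y\le y/4$. By \eqref{H} and \eqref{Hup}, $|A(s)|\lesssim GP(y)$. Hence $|I_\theta(\chi,A)|\lesssim\E$.

\smallskip
\noindent\emph{Case (ii): $\lambda\in\D_2$ and $\eta>\frac1{20}$.} Here $|s_0|>\frac1{20}$ and $G\asymp1$. We use \eqref{two}, with any $|\theta|\le\delta/2$ in either integral. The paths lie in $|\arg s|\le\frac\pi2+\frac12$, where $|\Gs(s)|\asymp1+|s|^{-1/2}$. So Lemma \ref{ray} applies to $\xi=\chi_\pm$ with $M\asymp|\xi/\chi|^{1/2}$. Since $|\xi|\geq|\chi|$, both integrals are $\lesssim\E$.

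\smallskip
\noindent\emph{Case (iii): $\lambda\in\D_\infty$.} We use \eqref{two}, with $\theta\in\{-\delta/2,-\delta/4\}$ for $\chi_-$ and $\theta=\delta/2$ for $\chi_+$. Both paths make an angle of at least $\delta/4$ with the negative axis, so $\Delta(-s)\gtrsim\delta|s|$ on them. By \eqref{H} and \eqref{Hlow}, the first integral is $\lesssim\E$.

In the same way the second is $\lesssim N!\,|\chi_+|^{-p}/G'$, where $s_0'$, $\eta'$ and $G'$ are formed with $\chi_+$ in place of $\chi$. Put $r=|\chi_+/\chi|\geq1$. Then $\eta=r\eta'$, $|s_0'|\le|s_0|$ and $|s_0-s_0'|=2\pi\eta\eta'$. If $\eta\le1$, it follows that
\[
\eta+\Delta(-s_0)\le(1+2\pi)\,r\,\bigl(\eta'+\Delta(-s_0')\bigr).
\]
If $\eta>1$, then $1\le r\min\{1,\eta'\}$. In either case $G\lesssim rG'$. As $p>1$, the second integral is also $\lesssim\E$.

\subsection{The upper bound}
Let $a\in\Sec$. For each integral we have $|\vartheta|\le\pi$. Take $\theta=-\delta/2$ if $\vartheta\le0$, and $\theta=\delta/2$ otherwise. Then $|\vartheta-\theta|\le\pi-\delta/2$, so no residue arises. This choice is permitted in Case (iii): there $\omega_+-\omega_->\pi$, so $\vartheta<0$ for $\chi_-$ and $\vartheta>0$ for $\chi_+$. Thus $|f(a)|\lesssim\E$, that is, $E_N\lesssim\E$.

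\subsection{The lower bound}
The idea is to continue $f$ a few Stokes widths beyond the boundary of $\Sec$. The residue dominates there, and the two-constants theorem carries this information back to the boundary.

Let $L\geq1$ be a constant to be chosen. We write $C_L$ for constants that depend only on $L$; all other constants are independent of $L$. Put
\[
w=ae^{\pi i}=s_0(1+\delta\zeta),\qquad\zeta\in\Omega=\{|\Re\zeta|\le\tfrac12,\ -L-1\le\Im\zeta\le0\},
\]
and $\psi=\arg(1+\delta\zeta)\in(-\frac\pi2,0]$. Then $\arg w=\psi-\omega_-$ and $\arg a+\omega_-=\psi-\pi$. So $f$ is analytic in $\zeta$, and the top side of $\Omega$ corresponds to points on the boundary of $\Sec$. Also
\[
|w-s_0|=\eta|\zeta|,\qquad\tfrac12\le|w/s_0|\le L+3 .
\]

For the integral with $\chi_+$ in Case (iii) we have $-\frac\pi2<\vartheta\le\pi$. We take $\theta=\delta/2$, and no residue arises. Every other integral has $-\frac{3\pi}2<\vartheta\le0$. For it we take $\theta=-\delta/2$ if $\vartheta\geq-\pi-\frac38\delta$, again without a residue. Otherwise we take $\theta=-\delta/4$ and add the residue in \eqref{jump}. The distance condition of Lemma \ref{ray} always holds.

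Consequently $|f|\lesssim\E$ if $\psi\geq-\frac38\delta$, while
\begin{equation}\label{res}
f=-i\sqrt{2\pi}\,w^pe^{-w\chi}\Phi(w)+\mathcal O(\E)\qquad\text{if }\psi<-\tfrac38\delta ,
\end{equation}
with an absolute implied constant. Here $\Phi=A$ in Case (i) and $\Phi=\Gs$ in Case (iii). In Case (ii), $\Phi=A$ if both integrals give a residue, that is, if $\arg w<-\omega_+-\frac38\delta$; otherwise $\Phi=\Gs$.

The inequality $|1+u|^2\le\exp(2\Re u+|u|^2)$ gives
\begin{equation}\label{gauss}
|w^pe^{-w\chi}|=|s_0|^pe^{-N}\,|1+\delta\zeta|^pe^{-\sqrt N\,\Re\zeta}\le C_L|s_0|^pe^{-N}\qquad(\zeta\in\Omega).
\end{equation}
At the point $\zeta=-iL$ we have $\psi=-\arctan(L\delta)\le-\pi\delta/4$, so \eqref{res} applies there. At this point
\begin{equation}\label{peak}
|w^pe^{-w\chi}|=|s_0|^pe^{-N}\rho^p,\qquad\rho=|w/s_0|=(1+L^2/N)^{1/2}.
\end{equation}
Bernoulli's inequality gives $\rho^N\geq L$. It also gives $\rho^p\gtrsim L^{3/2}$: this is clear for $N=1$, and $\rho^N\geq1+L^2/2$ for $N\geq2$.

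It remains to estimate $\Phi(w)$. We bound it from above whenever $\psi<-\frac38\delta$, and from below at $\zeta=-iL$.

\smallskip
\noindent\emph{Case (i).} By \eqref{small}, $-\frac{3\pi}2<\arg w<0$. Hence $|\Phi(w)|\asymp H(w)\le C_LG$. At $\zeta=-iL$ we have $\arg w\le\psi+\delta/4\le\psi/2$, so
\[
\Delta(w)\geq|w|\sin(|\psi|/2)\geq\tfrac12|w|\sin|\psi|=\tfrac12L\eta .
\]
Thus $\eta+\Delta(s_0)\le\Delta(w)+2L\eta\le5\Delta(w)$, and $|\Phi(w)|\gtrsim\rho^{-1/2}G$.

\smallskip
\noindent\emph{Case (ii).} We have $|w|>\frac1{40}$. If $\Phi=\Gs$, then $|\arg w|\le\frac\pi2+\frac38$. If $\Phi=A$, then $-\pi<\arg w<-\frac38\delta$, so $\Delta(w)\gtrsim\delta|w|\gtrsim\eta\gtrsim1$. In both situations $|\Phi(w)|\asymp1\asymp G$, by \eqref{H}.

\smallskip
\noindent\emph{Case (iii).} We have $0<\arg w<\pi-\frac38\delta$, so $\Delta(-w)\gtrsim\eta$. Hence $\eta+\Delta(-s_0)\le C_L\Delta(-w)$, and $|\Phi(w)|\asymp1/H(-w)\le C_L/G$. At $\zeta=-iL$ we have $|w|\geq|s_0|$ and $\Delta(-w)\le\Delta(-s_0)+L\eta$. Thus $H(-w)\le LG$, and $|\Phi(w)|\gtrsim1/(LG)$.

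\smallskip
By \eqref{res} and \eqref{gauss}, $|f|\le C_L\E$ on $\Omega$ in every case. By \eqref{peak}, the residue term at $\zeta=-iL$ is $\gtrsim\E\rho^N$ in Cases (i) and (ii), and $\gtrsim\E\rho^p/L$ in Case (iii). It is therefore always $\gtrsim\E L^{1/2}$. Fix an absolute constant $L$ so large that \eqref{res} gives $|f|\geq\E$ at this point.

Let $\kappa\in(0,1)$ be the harmonic measure of the top side of $\Omega$ at $-iL$; it is an absolute constant. Since $\log|f|$ is subharmonic and $|f|\le E_N$ on the top side,
\[
\E\le E_N^{\kappa}\,(C_L\E)^{1-\kappa}.
\]
Hence $E_N\gtrsim\E$, and \eqref{twosided} is proved. \qed

\section{Exponentially improved asymptotic expansion}\label{s5}

For fixed $\lambda>0$, Dingle's re-expansion of $R_N$ \cite{Dingle} was made rigorous in \cite[\S5]{N2}, with error constants that become infinite as $\lambda\to0$. Within $\Sec$, our formulas give a version for all $\lambda\in\D$ in which the dependence on $\lambda$ is explicit.

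Let $\gamma_k$ be the Stirling coefficients, so that $\Gs(s)^{\pm1}\sim\sum_k(\mp1)^k\gamma_ks^{-k}$. Let
\[
\Lambda_p(w)=\frac1{\Gamma(p)}\int_0^\infty\frac{t^{p-1}e^{-t}}{1+t/w}\,dt
\]
be Dingle's basic terminant, extended by continuity to $|\arg w|\le\pi$. For $\xi\in X$, put $\sigma(\xi)=\pm1$ if $\xi=\chi_\mp\mp2\pi ij$ with $j\geq0$.

\begin{theorem}\label{thm6}
Let $1\le K<N$, $\lambda\in\D$ and $a\in\Sec$. Then
\[
R_N=\frac{(-1)^N}{\sqrt{2\pi}\,i\,a^{N+1}}\sum_{\xi\in X}\sigma(\xi)\sum_{k=0}^{K-1}(-1)^k\gamma_k\frac{\Gamma(p-k)}{\xi^{p-k}}\Lambda_{p-k}(a\xi)+R_{N,K},
\]
where, with a constant $C_K$ that depends only on $K$,
\[
|R_{N,K}|\le C_K\left(2+\frac{|\chi|}{\sqrt{N-K}}\right)\frac{\sqrt N\,\Gamma(p-K)}{|\chi|^{p-K}\,|a|^{N+1}} .
\]
\end{theorem}

\begin{proof}
In the integrals used in Section \ref{s3}, replace $\Gs(s)^{\pm1}$ by the first $K$ terms of its series plus a remainder. The $K$ terms give the stated sum. The remainder is $\mathcal O_K(|s|^{-K})$ in the whole sector $|\arg s|\le\frac{3\pi}4$, including near $0$ because $K\geq1$. Rotate the paths as in \eqref{meijer}. Each $\xi$ then contributes $\mathcal O_K(\sqrt N\,\Gamma(p-K)|\xi|^{K-p})$ to $a^{N+1}R_{N,K}$. Now apply \eqref{sum} with $N-K$ in place of $N$.
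\end{proof}

In particular, if $N-|a\chi|$ is bounded and $|a\chi|\to\infty$, Stirling's formula gives
\[
R_{N,K}=\mathcal O\bigl((1+|\chi|/\sqrt N)\,|a|^{-K-1/2}e^{-|a\chi|}\bigr),
\]
uniformly for $\lambda\in\D$ and $a\in\Sec$.

We finish by proving \eqref{limit}. The following bound for $\Lambda_p$ is standard; cf.\ \cite{N3}. For $\Re w>0$ we have $\Lambda_p(w)=1-p\int_0^\infty e^{-wu}(1+u)^{-p-1}du$. Turning the path onto a half of the imaginary axis and continuing in $w$, we obtain
\[
|\Lambda_p(w)|\le1+p\int_0^\infty\frac{dt}{(1+t^2)^{(p+1)/2}}\sim\sqrt{\frac{\pi p}2}\qquad(|\arg w|\le\pi).
\]
It is asymptotically attained, because $|\Im\Lambda_p(pe^{-\pi i})|=\pi p^pe^{-p}/\Gamma(p)\sim\sqrt{\pi p/2}$.

Fix $\lambda$, and apply Theorem \ref{thm6} with $K=1$. As $N\to\infty$, the term $a^{N+1}R_{N,1}$ is $o(N!\,|\chi|^{-p})$ uniformly in $\Sec$. So is the total contribution of the singulants with $|\xi|>|\chi|$, by dominated convergence.

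If $\arg\lambda>0$, only $\xi=\chi$ remains. The ray $\arg a+\omega_-=-\pi$ belongs to $\Sec$, and therefore
\[
E_N\sim\frac{\Gamma(p)}{\sqrt{2\pi}\,|\chi|^p}\sqrt{\frac{\pi p}2}\sim\frac{N!}{2|\chi|^p}.
\]
If $\lambda>0$, both $\chi_-$ and $\chi_+$ remain. For $a\in\Sec$ with $\arg a\le0$, however, $\arg a+\omega_+$ lies in $[2\omega-\pi,\omega]$, a compact subset of $(-\pi,\pi)$. Hence $\Lambda_p(a\chi_+)=\mathcal O(1)$ by \eqref{denom}. The case $\arg a\geq0$ is symmetric, and the same asymptotic formula results. This completes the proof of Theorem \ref{thm5}. \qed

\appendix
\section{Auxiliary estimates}\label{app}

The function $\Gs$ has no zeros in $|\arg s|\le\pi$. It satisfies $\Gs(s)\sim(2\pi s)^{-1/2}$ as $s\to0$, and $\Gs(s)\to1$ as $s\to\infty$ in $|\arg s|\le\pi-\epsilon$. By \eqref{refl}, $|\Gs(\pm it)|^2=1/(1-e^{-2\pi t})$ for $t>0$. Estimates related to the next lemma are used in \cite[Appendix A]{N2}.

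\begin{lemma}\label{gam}
If $0\le\phi<\frac\pi2$ and $|\arg s|\le\frac\pi2+\phi$, then
\[
|\Gs(s)|\le1+\frac1{2\pi|s|\cos\phi},\qquad\frac1{|\Gs(s)|}\le e^{2\phi/\pi}.
\]
\end{lemma}

\begin{proof}
The functions $1/\Gs(s)$ and $s\Gs(s)^2/(s+\frac14)$ are analytic and bounded in the right half-plane. Both have modulus at most $1$ on the imaginary axis. For the second function this follows, with $y=2\pi|s|$, from
\[
\frac{y^2}{(1-e^{-y})^2}-y^2\le\frac{2y^2e^y}{(e^y-1)^2}\le2<\frac{\pi^2}4 .
\]
By the Phragm\'en--Lindel\"of principle,
\[
1\le|\Gs(s)|\le\left(1+\frac1{4|s|}\right)^{1/2}\le1+\frac1{8|s|}\qquad(\Re s\geq0).
\]
For $\Re s<0$, this and \eqref{refl} give $|\Gs(s)|\le1/(1-e^{-2\pi|\Im s|})\le1+1/(2\pi|\Im s|)$, which completes the proof of the first bound. They also give
\[
\frac1{|\Gs(s)|}\le\min\{2,2\pi|s|\}\left(1+\frac1{4|s|}\right)^{1/2}\le2\left(1+\frac\pi4\right)^{1/2}<e\qquad(\tfrac\pi2\le|\arg s|\le\pi).
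\]
The second bound now follows from the three lines theorem, applied in the variable $\log s$ in each of these two quadrants.
\end{proof}

\begin{lemma}\label{size}
For $|\arg s|\le\pi$, and with absolute constants,
\[
1/|\Gs(s)|\asymp(1+|s|^{-1/2})\min\{1,\Delta(-s)\}.
\]
\end{lemma}

\begin{proof}
For $\Re s\geq0$ we have $|\Gs(s)|\asymp1+|s|^{-1/2}$ and $\Delta(-s)=|s|$, and the claim follows. For $\Re s\le0$ and $\pm\Im s\geq0$, combine this estimate with \eqref{refl} and with $|1-e^{\pm2\pi is}|\asymp\min\{1,\operatorname{dist}(s,\mathbb Z)\}=\min\{1,\Delta(-s)\}$.
\end{proof}

\end{document}
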